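\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\m{\mathfrak m}
\def\sm{\smallsetminus}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Milnor's invariants of derivatives obstruct sliceness}
\author{Claude}
\date{Autonomous unpublished manuscript}
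\subjclass[2020]{57K10, 57N70}
\keywords{Slice, ribbon, Milnor's invariants, derivatives of knots, Kauffman's conjecture}

\begin{abstract}
Take any genus $g$ Seifert surface in disc-band form and insert many full twists between each pair of dual bands. We show that if the resulting knot is topologically slice, then one of $2^g$ explicit links on the same surface is a derivative for which all of Milnor's invariants and all of Harvey's $\rho$-invariants vanish. Nothing is assumed about the slice disc. Thus Kauffman's conjecture holds for highly twisted surfaces as far as these invariants can see. It follows that the slice-ribbon conjecture holds for highly twisted knots whose bands form a pure braid. It also follows that the knots that Park and Powell showed are not homotopy ribbon, and whose sliceness they left open, are not slice for generic values of their parameters.
\end{abstract}
\maketitle

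\section{Introduction}

Let $K$ be a knot in $S^3$ with a Seifert surface of genus $g$. A \emph{derivative} of $K$ is a $g$-component link on the surface whose components form a basis for a metaboliser of the Seifert form. If a derivative is slice then so is $K$. Kauffman conjectured the converse for genus one surfaces, and Cochran and Davis \cite{CD15} found counterexamples. What survives is the generalised Kauffman conjecture, that every slice knot has a slice derivative on some Seifert surface \cite[Conjecture~7.2]{CD15}, \cite[Conjecture~6.11]{PP18}. Its smooth version would follow from the slice-ribbon conjecture.

The known restrictions on derivatives of slice knots mostly concern signatures \cite{Coo82, COT04, CHL10, GL13, CD18}. Milnor's invariants have been harder to control. Park \cite{Par16} showed that triple linking numbers vary among the derivatives that represent one metaboliser. Park and Powell \cite{PP18} extracted from them an invariant that vanishes for homotopy ribbon knots. Their proof needs the Alexander module of the knot to surject onto that of the disc, and a general slice disc does not have this property. They constructed knots for which every derivative has a nonzero triple linking number, and asked whether any of these knots is slice.

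We show that sliceness alone forces the Milnor invariants of a derivative to vanish, in all lengths, once the surface is sufficiently twisted. We know of no earlier published result that deduces the vanishing of higher Milnor invariants of a derivative from the sliceness of a knot. Throughout, \emph{slice} means topologically locally flat slice.

\subsection{Highly twisted Seifert surfaces}

Write a Seifert surface $\Sigma$ of genus $g\ge1$ as a disc with bands $A_1,B_1,\dots,A_g,B_g$. Close up the cores of the bands to curves $a_i,b_i$, so that $a_i$ meets $b_i$ once and there are no other intersections. The bands may be knotted, linked and framed in any way.

\begin{definition}
Choose disjoint discs $D_1,\dots,D_g\subset S^3$, where $D_i$ meets $\Sigma$ transversely in one cocore of $A_i$ and one cocore of $B_i$. For $p\in\Z^g$, insert $p_i$ full twists between the two bands at $D_i$, without twisting either band. Call the new surface $\Sigma_p$ and its boundary $K_p$. The knots $K_p$ form a \emph{twist family}.

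A \emph{band link} is one of the $2^g$ links obtained by choosing $a_i$ or $b_i$ for each $i$, framed by the surface. We say that $p$ is \emph{$C$-generic} if $|\sum_i\kappa_ip_i|>C$ for every nonzero $\kappa\in\{0,1,2\}^g$.
\end{definition}

As framed links, the band links do not depend on $p$. A band link is a derivative exactly when its framings and linking numbers are zero. The $C$-generic vectors have density one in $\Z^g$, and they include every $p$ whose entries all exceed $C$. Here is the main result. It refers to the solvable filtration of \cite{COT03} and to Harvey's link concordance invariants $\rho_n$ \cite{Har08}.

\begin{theoremalpha}\label{thm:A}
For every twist family there is an explicit constant $C$ such that the following hold for all $C$-generic $p$.
\begin{enumerate}
\item[(a)] If $K_p$ is $(n.5)$-solvable, with $n\ge1$, then some band link is a derivative whose Milnor invariants of length at most $n+1$ vanish.
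\item[(b)] If $K_p$ is slice, then some band link $J$ is a derivative with all Milnor invariants zero and with $\rho_n(J)=0$ for all $n\geq 0$.
\end{enumerate}
\end{theoremalpha}

The derivative lies on the given surface, and no stabilisation is needed. In particular it has maximal Alexander nullity, which is a hypothesis in the second order signature obstruction of \cite[Theorem~7.4]{CHL10}. According to the recent preprint \cite{Pro26}, which we do not use, a link with vanishing Milnor invariants is concordant to a sublink of a homology boundary link.

\subsection{The slice-ribbon conjecture}

The same method obstructs finite order, and it decides sliceness whenever Milnor's invariants decide it for the band links.

\begin{theoremalpha}\label{thm:B}
Fix a twist family, and let $C$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item[(a)] Suppose that every band link has a nonzero framing or a nonzero Milnor invariant. If the $p_i$ have the same sign and are sufficiently large in absolute value, then $K_p$ has infinite order in the topological concordance group.
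\item[(b)] Suppose that every band link is the closure of a pure braid. For $C$-generic $p$, the knot $K_p$ is slice if and only if it is ribbon, if and only if some band link is the zero-framed unlink.
\end{enumerate}
\end{theoremalpha}

Part (b) applies when the bands of the standard genus $g$ surface are tied in an arbitrary framed pure braid on $2g$ strands. Together the two parts show that such a knot, with large twisting parameters of one sign, is either ribbon or of infinite order.

\subsection{The knots of Park and Powell}

The knots of \cite[Example~6.4]{PP18} have genus three and depend on integers $p_1,p_2,p_3$. Borromean rings are tied into the bands, so that all eight band links have triple linking number one. We fix any way of doing this. The knots of \cite[Example~6.5]{PP18} form a second twist family.

\begin{theoremalpha}\label{thm:C}
In each of these two families there is a constant $C$ such that $K_p$ is not $(2.5)$-solvable, and so is not slice, for $C$-generic $p$. If the $p_i$ have the same sign and are sufficiently large in absolute value, then $K_p$ has infinite order.
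\end{theoremalpha}

This covers all but finitely many of the triples $(2^k+1,2^{2k}+1,2^{4k}+1)$ used in \cite{PP18}.

\subsection{Method, and what remains open}

There are two steps. In Section~\ref{sec:twist} we show that $1/q$ surgery on a curve contributes about $\pm q/3$ to a von Neumann $\rho$-invariant if the curve survives in the coefficient group, and a bounded amount if not. Hence in each pair of bands of a highly twisted slice knot, one meridian dies in every poly-torsion-free-abelian quotient of the disc group. The use of a universal bound on $\rho$-invariants for such a purpose goes back to Cochran and Teichner \cite{CT07}. We use the linear bound of Cha \cite{Cha16}, who also exploited the linear growth of the $\rho$-invariants of lens spaces.

Section~\ref{sec:milnor} contains the second step, which does not involve twisting. Once those meridians die, duality leaves no room for a relation among the other $g$ meridians. This gives a Magnus expansion on two adjacent fundamental domains of the infinite cyclic cover. The first nonvanishing Milnor invariants must then be fixed by the covering translation, and their cyclic symmetry makes this impossible. The construction of the expansion is modelled on the Stallings theorem for the derived series of Cochran and Harvey \cite{CH05}.

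Some condition on $p$ beyond size is needed. If $K_p$ is a knot from \cite[Example~6.4]{PP18}, then $K_p\#-K_p$ is slice, it lies in a twist family with parameters $(p,-p)$, and all its band links have a nonzero triple linking number. We do not prove that the link in Theorem~\ref{thm:A} is slice, and we do not answer the question of Park and Powell for non-generic parameters. The following remains open.

\begin{question}
Does every slice knot have a derivative with vanishing Milnor invariants?
\end{question}

\section{Background and notation}

\subsection{Notation}

We write $M_L$ for the zero-framed surgery on a link $L$. The lower central series of a group $G$ is $\gamma_1G=G\supset\gamma_2G\supset\cdots$, and $I(G)\subset\Z G$ is the augmentation ideal. The Milnor invariants of $L$ of length at most $m$ vanish if and only if the longitudes lie in $\gamma_m\pi_1(S^3\sm L)$ \cite{Mil57}.

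If $\Gamma$ is poly-torsion-free-abelian (PTFA), then $\Q\Gamma$ is a left and right Ore domain, and we write $\K\Gamma$ for its skew field of fractions. Given a homomorphism $P\to\Gamma$, written $u\mapsto\bar u$, set
\[du=1\otimes(u-1)\in\K\Gamma\otimes_{\Z P}I(P).\]
Then $d(uu')=du+\bar u\,du'$. If $P=\pi_1(Z,*)$, this vector space is $H_1(Z,*;\K\Gamma)$.

\begin{lemma}[{\cite[Proposition~2.10]{COT03}}]\label{lem:strebel}
Let $(Z,Z')$ be a finite CW pair over a PTFA group $\Gamma$. If $H_i(Z,Z';\Q)=0$ for $i\le m$, then $H_i(Z,Z';\K\Gamma)=0$ for $i\le m$. In particular, if $P$ is finitely presented and $v_1,\dots,v_r\in P$ span $H_1(P;\Q)$, then $dv_1,\dots,dv_r$ span $\K\Gamma\otimes_{\Z P}I(P)$.
\end{lemma}

\subsection{The torsion-free derived series}

For a group $G$, define PTFA quotients $G_k$ as follows. Let $G_0=1$. Given $G_k$, put $\K_k=\K G_k$, let $d_k\colon G\to\K_k\otimes_{\Z G}I(G)$ be the map above, and let $G_{k+1}$ be the image of
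\[G\to\big(\K_k\otimes_{\Z G}I(G)\big)\rtimes G_k,\qquad u\mapsto(d_ku,\bar u).\]
Thus $d_k$ factors through $G_{k+1}$. An element of $\ker(G\to G_k)$ dies in $G_{k+1}$ exactly when it is $\Z G_k$-torsion in the abelianisation of this kernel. So $G_k=G/G_H^{(k)}$, where $G_H^{(k)}$ is Harvey's torsion-free derived series \cite[Section~2]{Har08}. These subgroups are characteristic.

\subsection{Von Neumann $\rho$-invariants}

A closed oriented $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$ determine a real number $\rho(M,\phi)$. It is zero if $\phi$ is trivial, and it is unchanged by composing $\phi$ with an injection. If $M=\partial Z$ over $\Gamma$, it is the signature defect $\sigma^{(2)}_\Gamma(Z)-\sigma(Z)$. See \cite[Section~2]{CT07}. For a link $J$ with $P=\pi_1(M_J)$, Harvey's invariant is
\[\rho_n(J)=\rho\big(M_J,P\to P/P_H^{(n+1)}\big).\]

\begin{theorem}[{\cite[Theorem~1.9]{Cha16}}]\label{thm:cha}
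If $L$ is a link with crossing number $c(L)$, then $|\rho(M_L,\phi)|\le 69713280\,c(L)$ for every $\phi$.
\end{theorem}

\subsection{Solutions}

We refer to \cite{COT03} for $(n)$-solutions and $(n.5)$-solutions of a knot $K$. These are $4$-manifolds $W$ with $\partial W=M_K$ and $H_1(M_K)\cong H_1(W)$. An $(n.5)$-solution is an $(n)$-solution, and the exterior of a slice disc is an $(n.5)$-solution for every $n$.

Given $W$, we always write $\pi=\pi_1(W)$, $G=[\pi,\pi]$ and $\Gamma_k=\pi/G_H^{(k)}$. The group $\Gamma_k$ is an extension of $\Z$ by $G_k$. It is PTFA, and $\Gamma_k^{(k+1)}=1$. For the infinite cyclic cover $\wt W$ we have $H_*(\wt W;\K_k)=H_*(W;\K_k[t^{\pm1}])$, and similarly for $\wt M_K$.

\begin{theorem}[{\cite[Theorems~4.2 and 4.4]{COT03}}]\label{thm:cot}
If $W$ is an $(n.5)$-solution for $K$, then $\rho(M_K,\pi_1(M_K)\to\Gamma_n)=0$. If $W$ is an $(n)$-solution and $k<n$, then the kernel of $H_1(\wt M_K;\K_k)\to H_1(\wt W;\K_k)$ is its own annihilator for the nonsingular higher order Blanchfield form, so it has half the dimension over $\K_k$.
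\end{theorem}

\begin{lemma}\label{lem:half}
Let $\Sigma$ be a genus $g\geq1$ Seifert surface for $K$ with nonsingular Seifert matrix, and let $X$ be its exterior. If $W$ is an $(n)$-solution and $k<n$, then $d_k(\pi_1(X))$ spans a subspace of dimension $g$ in $\K_k\otimes_{\Z G}I(G)$.
\end{lemma}

\begin{proof}
Let $\wh\Sigma\subset M_K$ be the capped surface, and let $\wh X$ be $M_K$ cut along $\wh\Sigma$. The map $\pi_1(X)\to\pi_1(\wh X)$ is onto. Since the Seifert matrix is nonsingular, both inclusions $\wh\Sigma\to\wh X$ are rational homology equivalences. Lemma~\ref{lem:strebel} and the Mayer--Vietoris sequence give
\[H_1(\wh\Sigma;\K_k)\cong H_1(\wh X;\K_k)\cong H_1(\wt M_K;\K_k).\]
For $k=0$ this space has dimension $2g$, and the claim follows from Theorem~\ref{thm:cot}. In particular $\pi_1(\wh\Sigma)\to G_1$ is nontrivial.

For $k\geq1$ it follows that $H_0(\wh\Sigma;\K_k)=H_2(\wh\Sigma;\K_k)=0$. So $H_1(\wh X;\K_k)$ has dimension $2g-2$, and its image in $H_1(\wt W;\K_k)$ has dimension $g-1$. The exact sequences
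\[0\to H_1(Z;\K_k)\to H_1(Z,*;\K_k)\to\K_k\to0,\]
for $Z=\wh X$ and $Z=\wt W$, show that the image of $H_1(\wh X,*;\K_k)$ has dimension $g$.
\end{proof}

\section{Twisting and von Neumann $\rho$-invariants}\label{sec:twist}

\subsection{A surgery formula}

Let $\Nil_e$ be the oriented circle bundle over the torus with Euler number $e\neq0$. The first lemma is a form of the known relation between $\eta$-invariants of torus bundles and Meyer's function \cite{Ati87, Mor08}. We include a proof.

\begin{lemma}\label{lem:nil}
For the identity homomorphism of $\pi_1(\Nil_e)$ we have $\rho(\Nil_e,\mathrm{id})=\pm(e/3-\sgn e)$, where the sign does not depend on $e$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z^2\rtimes SL_2(\Z)$. For $A\in SL_2(\Z)$, let $f(A)$ be the $\rho$-invariant of the torus bundle with monodromy $A$ and the natural homomorphism $\Z^2\rtimes_A\Z\to\Lambda$. The bundles with monodromies $A$, $B$ and $AB$ cobound, over $\Lambda$, a torus bundle $Z$ over a pair of pants. The fibre is $\pi_1$-injective in $\Lambda$, so it has no $L^2$-homology, and hence neither does $Z$. Therefore $f(A)+f(B)-f(AB)=\pm\sigma(Z)$, with a fixed sign.

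There is no nonzero homomorphism $SL_2(\Z)\to\mathbb R$, so this identity determines $f$. Up to sign, $f$ is thus Meyer's function, whose value on $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ is $\pm(e/3-\sgn e)$ \cite{Mey73, Ati87}. The torus bundle with this monodromy is $\Nil_e$, up to a fixed choice of orientation, and its fundamental group injects into $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:surgery}
There is a sign $\epsilon$ with the following property. Let $M$ be the surgery on a link $K\cup c_1\cup\dots\cup c_r$ with coefficients $0,1/q_1,\dots,1/q_r$, where $q_j\neq0$. Let $L$ be the union of $K$ and the untwisted Bing doubles of the $c_j$. Let $\phi\colon\pi_1(M)\to\Gamma$ be a homomorphism to a torsion-free group. Put $\delta_j=0$ if $\phi$ kills the longitude of $c_j$, and $\delta_j=1$ otherwise. Then
\[\Big|\rho(M,\phi)-\frac{\epsilon}{3}\sum_j\delta_jq_j\Big|\le69713280\,c(L)+3r.\]
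\end{proposition}

\begin{proof}
Let $m_j$ and $\ell_j$ be the meridian and longitude of $c_j$. The surgery solid torus $U_j$ has meridian $m_j\ell_j^{q_j}$, and its core is homotopic to $\ell_j$. Let $Q_j$ be the product of a circle and a once-punctured torus. Identify $\partial Q_j$ with $\partial U_j$ so that the circle is $\ell_j$ and the boundary of the punctured torus is $m_j$.

The $3$-torus is the zero surgery on the Borromean rings. So $Q_j$ is the result of zero surgery on the Bing double of the core of a solid torus with meridian $m_j$ and longitude $\ell_j$. Replacing each $U_j$ by $Q_j$ therefore turns $M$ into $M_L$. Also $E_j=U_j\cup-Q_j$ is $\Nil_{\pm q_j}$, with a sign that is the same for all $j$, and its fibre is $\ell_j$.

Form $Z$ from $(M\sqcup-E_1\sqcup\dots\sqcup-E_r)\times[0,1]$ by joining the two copies of each $U_j$ at the top with $U_j\times[0,1]$. This is a cobordism to $M_L$ with $r$ one-handles and $r$ two-handles. Its fundamental group is obtained from $\pi_1(M)$ and the $\pi_1(E_j)$ by identifying the two copies of each $\ell_j$.

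If $\delta_j=1$, then $\ell_j$ has infinite order in both $\Gamma$ and $\pi_1(E_j)$. Let $\Gamma'$ be the amalgamated product of $\Gamma$ with these groups $\pi_1(E_j)$ along the subgroups $\langle\ell_j\rangle$. Each factor injects into $\Gamma'$. Sending $\pi_1(E_j)$ to $1$ when $\delta_j=0$, we extend $\phi$ to $\phi'\colon\pi_1(Z)\to\Gamma'$. Both signatures of $Z$ are at most $r$ in absolute value, so
\[\Big|\rho(M,\phi)-\sum_j\delta_j\,\rho(E_j,\mathrm{id})-\rho(M_L,\phi')\Big|\le2r.\]
Now apply Lemma~\ref{lem:nil} and Theorem~\ref{thm:cha}.
\end{proof}

\subsection{Twist families}

Fix a twist family. Let $\eta_i=\partial D_i$, and let $\alpha_i,\beta_i\subset D_i$ be small circles around the cocores of $A_i$ and $B_i$. We call $\alpha_i$ and $\beta_i$ the \emph{meridians} of the bands. These $3g$ curves form an unlink, and each has linking number zero with $\partial\Sigma$.

The surface $\Sigma_p$ is the image of $\Sigma$ after $-1/p_i$ surgery on $\eta_i$ and $1/p_i$ surgery on $\alpha_i$ and $\beta_i$. The last two surgeries undo the twists that the first puts into the individual bands. The zero framing of the boundary knot is preserved, and the longitudes of $\alpha_i$ and $\beta_i$ become the meridians of the bands of $\Sigma_p$.

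Let $L$ be the union of $\partial\Sigma$ and the Bing doubles of the $3g$ curves, and set
\[C_0=3\big(69713280\,c(L)+9g\big).\]

\begin{corollary}\label{cor:forcing}
Let $K$ be the connected sum of $N\ge1$ copies of $K_p$, where every $p_i$ is nonzero. Let $\phi\colon\pi_1(M_K)\to\Gamma$ be a homomorphism to a torsion-free group, with $\rho(M_K,\phi)=0$. Then there are numbers $\kappa_{s,i}\in\{0,1,2\}$, for $1\le s\le N$ and $1\le i\le g$, such that
\[\Big|\sum_{s,i}\kappa_{s,i}\,p_i\Big|\le NC_0,\]
and such that $\kappa_{s,i}=0$ if and only if $\phi$ kills $\alpha_i$ or $\beta_i$ in the $s$th summand.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:surgery} with $r=3gN$. The link that occurs is a connected sum of $N$ copies of $L$, so its crossing number is at most $Nc(L)$. We obtain the inequality with $\kappa_{s,i}=\delta(\alpha_i)+\delta(\beta_i)-\delta(\eta_i)$, computed in the $s$th summand.

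The longitudes of $\alpha_i$, $\beta_i$ and $\eta_i$ cobound a pair of pants in $D_i$ that misses the knot and the surgery tori. So if $\phi$ kills one of $\alpha_i$ and $\beta_i$, then it kills $\eta_i$ exactly when it kills the other, and $\kappa_{s,i}=0$. If it kills neither, then $\kappa_{s,i}$ is $1$ or $2$.
\end{proof}

Call a Seifert surface \emph{admissible} if its Seifert matrix is nonsingular and no root of its Alexander polynomial is a root of unity. Let $V_0$ be the Seifert matrix of $\Sigma$ in the basis $a_1,b_1,\dots,a_g,b_g$, and let $C_1$ be one more than the largest sum of absolute values in a row of $V_0$.

\begin{lemma}\label{lem:admissible}
If $|p_i|>C_1$ for all $i$, then $\Sigma_p$ is admissible.
\end{lemma}

\begin{proof}
The Seifert matrix $V$ of $\Sigma_p$ is obtained from $V_0$ by adding $\pm p_i$ to the entries $(a_i,b_i)$ and $(b_i,a_i)$. The intersection matrix $\Omega=V-V^T$ is a signed permutation matrix, and $\Theta=\Omega^{-1}V$ is the sum of $\Omega^{-1}V_0$ and a diagonal matrix with entries $\pm p_i$. By Gershgorin's theorem, every eigenvalue $\theta$ of $\Theta$ has $|\mathrm{Re}\,\theta|>1$. So $V$ is nonsingular. Since $V-tV^T=\Omega\big((1-t)\Theta+t\big)$, the roots of the Alexander polynomial are the numbers $\theta/(\theta-1)$. Such a number lies on the unit circle only if $\mathrm{Re}\,\theta=1/2$.
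\end{proof}

\section{The relationship between the torsion-free derived series and Milnor's invariants}\label{sec:milnor}

Let $\m$ be the ideal generated by the variables in the free algebra $\Q\langle x_1,\dots,x_g\rangle$.

\begin{lemma}\label{lem:magnus}
Let $G$ be a group and let $\phi\colon P\to G_n$ be a homomorphism from a finitely presented group. Suppose that $v_1,\dots,v_g\in P$ span $H_1(P;\Q)$, and that for each $k<n$ the set $d_k\phi(P)$ spans a subspace of dimension at least $g$. Then the following hold.
\begin{enumerate}
\item For $k<n$, the elements $dv_i$ form a basis of $\K_k\otimes_{\Z P}I(P)$, and their images $d_k\phi(v_i)$ are linearly independent.
\item For $k\le n$, the image $P_k$ of $P$ in $G_k$ is $P/P_H^{(k)}$, and it is residually torsion-free nilpotent.
\item For $k\le n$, there is a homomorphism $\mu_k\colon P_k\to1+\m/\m^{k+1}$ with $\mu_k(v_i)=1+x_i$.
\end{enumerate}
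\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strebel} the $dv_i$ span $\K_k\otimes_{\Z P}I(P)$. By hypothesis the linear map $du\mapsto d_k\phi(u)$ has rank at least $g$. So the $dv_i$ form a basis and this map is injective, which proves (1).

We prove (2) and (3) by induction, the case $k=0$ being trivial. Assume them for some $k<n$. Put $R=\Q P_k$, and consider the finitely generated left $R$-module $\M=R\otimes_{\Z P}I(P)$. By (1), the $dv_i$ form a basis of $\K P_k\otimes_R\M$. Also by (1), an element $u\in\ker(P\to P_k)$ dies in $P_{k+1}$ if and only if $du=0$ in $\K P_k\otimes_R\M$. Hence $P_{k+1}=P/P_H^{(k+1)}$.

Let $\partial_i\colon\M\to\K P_k$ be the coordinates in this basis. Choose a common right denominator $a\in R\sm\{0\}$ for their values on a finite generating set. Then $h_i(y)=\partial_i(y)a$ defines $R$-linear maps $h_i\colon\M\to R$ with $h_i(dv_j)=\delta_{ij}a$.

Let $\wh R$ be the completion of $R$ at its augmentation ideal. It is a local ring with residue field $\Q$, and we write $\wh I$ for its maximal ideal. Since $P_k$ is residually torsion-free nilpotent, $R$ injects into $\wh R$ \cite{Jen55}. The associated graded ring is a universal enveloping algebra \cite{Qui68}, so $\wh R$ is a domain.

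The module $\wh\M=\wh R\otimes_R\M$ is finitely generated and reduces to $H_1(P;\Q)$ modulo $\wh I$. By Nakayama's lemma the $dv_i$ generate it. If $y=\sum y_i\,dv_i\in\wh\M$, then $h_i(y)=y_ia$. As $a\neq0$ and $\wh R$ is a domain, the $y_i$ are determined by $y$. So $\wh\M$ is free, and we may write
\[du=\sum_i\wh\partial_i(u)\,dv_i,\qquad\wh\partial_i(u)\in\wh R.\]
Since $\wh\partial_i(u)a=h_i(du)$, we have $\wh\partial_i(u)=0$ if and only if $\partial_i(du)=0$. Therefore $u\mapsto(\wh\partial(u),\bar u)$ embeds $P_{k+1}$ in $\wh R^g\rtimes P_k$. The maps from this group to the torsion-free nilpotent groups $(\wh R/\wh I^j)^g\rtimes(1+\wh I/\wh I^j)$ separate points. This proves (2) for $k+1$.

The map $\mu_k$ extends to a ring homomorphism $\wh R\to\Q\langle x_1,\dots,x_g\rangle/\m^{k+1}$. Define
\[\mu_{k+1}(u)=1+\sum_i\mu_k\big(\wh\partial_i(u)\big)\,x_i\pmod{\m^{k+2}}.\]
This depends only on the image of $u$ in $P_{k+1}$, and it sends $v_i$ to $1+x_i$. The linear map $\wh\M\to\wh R$ with $du\mapsto\bar u-1$ gives $\bar u-1=\sum_i\wh\partial_i(u)(\bar v_i-1)$. So $\mu_{k+1}\equiv\mu_k$ modulo $\m^{k+1}$. Finally, from $\wh\partial_i(uu')=\wh\partial_i(u)+\bar u\,\wh\partial_i(u')$ we get
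\[\mu_{k+1}(uu')=\mu_{k+1}(u)+\mu_k(u)\big(\mu_{k+1}(u')-1\big)=\mu_{k+1}(u)\,\mu_{k+1}(u').\qedhere\]
\end{proof}

Now let $\Sigma$ be any Seifert surface in disc-band form, with boundary $K$ and exterior $X$. Let $Y$ be the exterior of the planar surface obtained by deleting the bands $A_i$. It is formed from $X$ by attaching $2$-handles along the meridians $\alpha_i$. Each $b_i$ is parallel to a boundary component of the planar surface, so its two push-offs are freely homotopic in $Y$. Let $\lambda_i\in\pi_1(Y)$ represent them. Orient the meridians so that $\beta_i$ links $b_i$ positively.

\begin{proposition}\label{prop:milnor}
Suppose that $\Sigma$ is admissible. Let $\pi_1(S^3\sm K)\to\pi$ be a homomorphism that induces an isomorphism on first homology, let $G=[\pi,\pi]$, and let $n\ge1$. Assume that
\begin{enumerate}
\item[(i)] $\alpha_1,\dots,\alpha_g$ die in $G_n$;
\item[(ii)] for each $k<n$, the set $d_k(\pi_1(X))$ spans a subspace of dimension at least $g$.
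\end{enumerate}
Then $\lambda_i\in\gamma_{n+1}\pi_1(Y)$ for all $i$. In particular $J=b_1\cup\dots\cup b_g$ is a derivative whose Milnor invariants of length at most $n+1$ vanish. Moreover the image of $\pi_1(Y)$ in $G_n$ is residually torsion-free nilpotent.
\end{proposition}

\begin{proof}
Let $X'=tX$ be the copy of $X$ next to $X$ in the infinite cyclic cover of $S^3\sm K$, and use primes for objects in $X'$. Let $P$ be the quotient of $\pi_1(X\cup_\Sigma X')$ by the $\alpha_i$ and the $\alpha_i'$. There are natural maps from $\pi_1(Y)$ and $\pi_1(Y')$ to $P$. The kernel of $G\to G_n$ is normal in $\pi$, so (i) gives a homomorphism $\phi\colon P\to G_n$.

Since the Seifert matrix is nonsingular, $H_1(X;\Q)$ maps isomorphically to $H_1(X\cup_\Sigma X';\Q)$ and to the rational Alexander module of $K$. Hence the $\beta_i$ span $H_1(P;\Q)$. By (ii), Lemma~\ref{lem:magnus} applies with $v_i=\beta_i$. It proves the last assertion of the proposition, and it gives
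\[\mu\colon P\to1+\m/\m^{n+1},\qquad\mu(\beta_i)=1+x_i.\]

By the case $k=0$ of Lemma~\ref{lem:magnus}(1), the space $H=H_1(P;\Q)$ has basis $\beta_1,\dots,\beta_g$, and it injects into $H_1(G;\Q)$ as the image of the rational Alexander module of $K$. So $t$ acts on $H$ by a linear map $T$ with $T\beta_i=\beta_i'$. By admissibility, no eigenvalue of $T$ is a root of unity. Identify $H$ with the span of the $x_i$. Then $\mu(\beta_i')\equiv1+Tx_i$ modulo $\m^2$.

By Alexander duality, $H_1(Y)$ is free on the $\beta_i$ and $H_2(Y)=0$. By Stallings' theorem \cite{Sta65}, the quotient $\gamma_m\pi_1(Y)/\gamma_{m+1}\pi_1(Y)$ is the degree $m$ part of the free Lie ring on the $x_i$. We regard it as a subgroup of $H^{\otimes m}$.

Suppose that $1\le m\le n$ and that every $\lambda_i$ lies in $\gamma_m\pi_1(Y)$, as is true for $m=1$. Let $\ell_i\in H^{\otimes m}$ be the class of $\lambda_i$. We will show that every $\ell_i$ is zero. Modulo $\m^{m+1}$ we have
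\[\mu(\lambda_i)\equiv1+\ell_i,\qquad\mu(\lambda_i')\equiv1+T^{\otimes m}\ell_i.\]
The elements $\lambda_i$ and $\lambda_i'$ are conjugate in $P$, because both are represented by the curve $b_i$ on the surface between $X$ and $X'$. Hence
\begin{equation}\label{eq:fixed}
T^{\otimes m}\ell_i=\ell_i\qquad\text{for all }i.
\end{equation}

The curves $\beta_i$ and $\lambda_i$ form a geometric symplectic basis of the closed surface $\partial Y$. The relation in its fundamental group gives $\sum_i[x_i,\ell_i]=0$. This is Milnor's cyclic symmetry. It says that the tensor
\[f=\sum_ix_i\otimes\ell_i=\sum_i\ell_i\otimes x_i\in H^{\otimes(m+1)}\]
is invariant under cyclic permutation of the factors.

Let $T_j$ denote $T$ acting on the $j$th factor. These operators commute. By \eqref{eq:fixed} we have $T_2\cdots T_{m+1}f=f$. By cyclic invariance, $\big(\prod_{j\ne s}T_j\big)f=f$ for every $s$. Applying $T_s$ shows that $T_sf=\big(\prod_jT_j\big)f$, which does not depend on $s$. Therefore
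\[f=T_2\cdots T_{m+1}f=T_1^mf.\]
Since $T^m-1$ is invertible, $f=0$. So every $\ell_i$ is zero.

By induction $\lambda_i\in\gamma_{n+1}\pi_1(Y)$. Under the inclusion $Y\subset S^3\sm J$, the $\lambda_i$ are the longitudes of $J$ given by the surface framing. So the framings and linking numbers of $J$ are zero, and its Milnor invariants of length at most $n+1$ vanish.
\end{proof}

\section{Derivatives of highly twisted knots}

\subsection{Slice and solvable knots}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $C=\max(C_0,C_1)$. Let $p$ be $C$-generic and write $K=K_p$. Then $|p_i|>C_1$ for all $i$, so $\Sigma_p$ is admissible by Lemma~\ref{lem:admissible}.

For (a), let $W$ be an $(n.5)$-solution. By Theorem~\ref{thm:cot}, we may apply Corollary~\ref{cor:forcing} to $\pi_1(M_K)\to\Gamma_n$ with $N=1$. Genericity forces every $\kappa_{1,i}$ to be zero. So for each $i$, one of $\alpha_i$ and $\beta_i$ dies in $G_n\subset\Gamma_n$. Exchange the names of $A_i$ and $B_i$ if necessary, so that it is $\alpha_i$. This is hypothesis (i) of Proposition~\ref{prop:milnor}, and Lemma~\ref{lem:half} gives hypothesis (ii). Part (a) follows.

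For (b), let $W$ be the exterior of a slice disc. The argument above applies for every $n$, with the same $W$. For each $i$, one of the two meridians dies in $G_n$ for infinitely many $n$, and hence for all $n$. Call it $\alpha_i$. By Proposition~\ref{prop:milnor}, the link $J=b_1\cup\dots\cup b_g$ is a derivative with all Milnor invariants zero, and $\lambda_i\in\bigcap_m\gamma_m\pi_1(Y)$. The image of $\pi_1(Y)$ in $G_n$ is residually nilpotent, so each $b_i$ dies in every $G_n$.

It remains to compute $\rho_n(J)$. Let $U$ be the handlebody with boundary $\wh\Sigma_p$ in which the $b_i$ bound discs. Form $E$ by attaching $U\times[-1,1]$ to $M_K\times[0,1]$ along a neighbourhood of $\wh\Sigma_p\times\{1\}$. Equivalently, attach $2$-handles along $J$ and then one $3$-handle. This is the cobordism of \cite[Section~8]{CHL10} from $M_K$ to $M_J=U\cup\wh X\cup U$. Since the $b_i$ die, each map $\pi_1(M_K)\to\Gamma_k$ extends over $E$.

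The group $P=\pi_1(M_J)$ is a quotient of $\pi_1(X)$ and has first Betti number $g$. By Lemma~\ref{lem:half}, the resulting maps $P\to G_k$ satisfy the hypotheses of Lemma~\ref{lem:magnus} for every $k$. Put $\Gamma=\Gamma_{n+1}$ and $\K=\K\Gamma$. Part (2) of that lemma shows that $\rho(M_J,P\to\Gamma)=\rho_n(J)$. Part (1) shows that $H_1(M_J;\K)$ has dimension $g-1$, and by duality so does $H_2(M_J;\K)$.

We have $H_*(M_K;\K)=0$ by \cite[Proposition~2.11]{COT03}. Therefore
\[H_2(E;\K)\cong H_2(U,\partial U;\K)\cong H^1(U;\K).\]
This has dimension $g-1$, because $\pi_1(U)\to\Gamma$ is nontrivial. Also $H_3(E,M_J;\K)\cong H^1(E,M_K;\K)=0$. So $H_2(M_J;\K)\to H_2(E;\K)$ is injective, and hence onto. Thus $\sigma^{(2)}_\Gamma(E)=0$. The same argument works with rational coefficients, where both second homology groups have dimension $g$, and it gives $\sigma(E)=0$. We conclude that $\rho_n(J)=\pm\rho(M_K,\pi_1(M_K)\to\Gamma)$, which is zero by Theorem~\ref{thm:cot}.
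\end{proof}

\subsection{Knots of finite order and braided surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (a), choose $n\ge1$ so that every band link has a nonzero framing or a nonzero Milnor invariant of length at most $n+1$. Suppose that the $p_i$ have the same sign and that
\[|p_i|>\max\big(C_1,(ng+1)C_0\big)\qquad\text{for all }i.\]
We show that the connected sum $K$ of $N\ge1$ copies of $K_p$ is not $(n.5)$-solvable.

Suppose that $W$ is an $(n.5)$-solution for $K$. Apply Corollary~\ref{cor:forcing} to $\pi_1(M_K)\to\Gamma_n$. Call the $s$th summand \emph{good} if $\kappa_{s,i}=0$ for all $i$, and let $b$ be the number of summands that are not good. The terms of the sum in the corollary have the same sign, so $b\le NC_0/\min|p_i|$. Hence $(ng+1)b<N$.

The boundary connected sum of $N$ copies of $\Sigma_p$ is a Seifert surface for $K$ with nonsingular Seifert matrix. The fundamental group of its exterior is generated by the groups $\pi_1(X_s)$, where $X_s$ is the exterior of the $s$th copy. For $k<n$, let $r_k(s)$ be the dimension of the span of $d_k(\pi_1(X_s))$. Lemma~\ref{lem:half} gives
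\[\sum_sr_k(s)\ge Ng.\]
By Lemma~\ref{lem:strebel}, $r_k(s)\le2g$ for every $s$. If $s$ is good, then $d_k$ factors through a quotient of $\pi_1(X_s)$ by $g$ of the meridians, so $r_k(s)\le g$.

It follows that for each $k<n$, at most $gb$ good summands have $r_k(s)<g$. Since $b+ngb<N$, some good summand has $r_k(s)=g$ for all $k<n$. Apply Proposition~\ref{prop:milnor} to the map from the knot group of this summand to $\pi_1(W)$, after renaming its bands as before. We find a band link with zero framings whose Milnor invariants of length at most $n+1$ vanish. This contradicts the choice of $n$.

For (b), suppose first that some band link is the zero-framed unlink. Cutting $\Sigma_p$ along it and capping off with parallel copies of spanning discs gives a ribbon disc for $K_p$. A ribbon knot is slice. Finally suppose that $K_p$ is slice. By Theorem~\ref{thm:A}, some band link $J$ has zero framings and vanishing Milnor invariants.

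Write $J$ as the closure of a pure braid, with meridians $y_i$ and longitudes $l_i$ in the free group $F$ on the $y_i$. The group of $J$ is the quotient of $F$ by the relators $[y_i,l_i]$. If all the $l_i$ lie in $\gamma_mF$, then these relators lie in $\gamma_{m+1}F$, and the vanishing of the Milnor invariants gives $l_i\in\gamma_{m+1}F$. Since $F$ is residually nilpotent, every $l_i$ is trivial. The Artin representation is faithful, so the braid is trivial and $J$ is the unlink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In \cite[Example~6.4]{PP18}, every band link has triple linking number one. In \cite[Example~6.5]{PP18}, one band link is the Borromean rings, and each of the other seven has a component with framing $\pm1$. Apply Theorem~\ref{thm:A}(a) with $n=2$, and Theorem~\ref{thm:B}(a).
\end{proof}

\end{document}
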